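\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\bar\mu}
\newcommand{\cK}{\mathcal K}
\newcommand{\sC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Stable limits in the Hammond--Sheffield urn]{Stable limits and a phase transition in the Hammond--Sheffield urn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Igelbrink and Wakolbinger proved that the colour sums of the Hammond--Sheffield urn with exponent $\alpha\in(0,\frac12)$ scale to fractional Brownian motion if the colours have four moments and the strong renewal theorem holds. We find the functional scaling limit for colours in the domain of attraction of an arbitrary stable law, of any index $\beta\in(0,2]$.

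There is a phase transition at $\beta_c=(1-2\alpha)/(2-2\alpha)$. For $\beta>\beta_c$ the limit is a continuous stable process, the scaling exponent is $2\alpha+(1-2\alpha)/\beta$, and the strong renewal theorem is not needed. For $\beta<\beta_c$ and $\beta=\beta_c$ we obtain two further limits, with exponent $2\beta_c/\beta$, under the strong renewal theorem. An example shows that this hypothesis cannot be dropped for any $\beta\le\beta_c$. The main tool is a rate equation for coalescing renewal processes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Fix $0<\alpha<\frac12$, and let $R$ be an $\N$-valued random variable whose law $\mu$ satisfies
\begin{equation}\label{tail}
\bmu(x):=\P(R>x)\sim x^{-\alpha}L(x),\qquad \gcd\{n:\mu(n)>0\}=1,
\end{equation}
with $L$ slowly varying. Each $i\in\Z$ is joined to its parent $i-R_i$, where the $R_i$ are independent copies of $R$. This gives a random forest $\mathcal G_\mu$, and we write $i\sim j$ if $i$ and $j$ lie in the same component. The components receive independent colours, distributed as a real random variable $Y$. Let $Y_i$ be the colour of $i$, put $S_n=Y_1+\dots+Y_n$, and define $S_x$ for real $x\ge0$ by linear interpolation.

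Let $q_n=\sum_{j\ge0}\mu^{*j}(n)$ be the renewal sequence, and set
\[
Q=\sum_{n\ge0}q_n^2,\qquad m_n=\bmu(n)^{-2},\qquad k_n=\lceil n/m_n\rceil .
\]
Hammond and Sheffield \cite{HS}, who introduced the model, showed that $Q<\infty$ and that
\begin{equation}\label{var}
Q\sum_{i,j\in[n]}\P(i\sim j)=\|q*\one_{[n]}\|_2^2\sim
\frac{\Gamma(1-2\alpha)}{\alpha(2\alpha+1)\Gamma(\alpha)\Gamma(1-\alpha)^3}\,n\,m_n ;
\end{equation}
see \cite[Lemma 3.1]{HS}, and \cite[Section 1]{IW} for this form of the constant. For two-valued colours they identified the scaling limit of $S$ as fractional Brownian motion with Hurst parameter $\frac12+\alpha$. Igelbrink and Wakolbinger \cite[Theorem 1.1 and Corollary 1.4]{IW} completed the tightness argument. They also extended the result to centred $Y$ with $0<\E Y^4<\infty$, under the strong renewal theorem
\begin{equation}\label{SRT}
q_n\sim\frac{c_\alpha}{n\bmu(n)},\qquad c_\alpha=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)} .
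\end{equation}
Gaussian limits for multidimensional versions of the model are proved in \cite{BDW,DW}.

We assume only that $Y$ lies in the domain of attraction of a stable law. That is, there are $y_k>0$ and $c_k\in\R$ such that, for independent copies $Y^{(j)}$ of $Y$,
\begin{equation}\label{DA}
\E\exp\Big(is\,\frac{Y^{(1)}+\dots+Y^{(k)}-kc_k}{y_k}\Big)\longrightarrow e^{-\sigma(s)},
\end{equation}
where $\sigma$ is the characteristic exponent of a nondegenerate stable law of index $\beta\in(0,2]$. For $\beta<2$ this means that $\bar F(x):=\P(|Y|>x)$ varies regularly with index $-\beta$ and that $\P(\pm Y>x)/\bar F(x)$ have limits $p_\pm$.

The limit processes are described by the equations
\begin{equation}\label{ric}
\varphi(t)=\iota\, t^{-\alpha}+\int_0^t(t-s)^{-\alpha}\psi(s)\,ds,\qquad
\varphi'(t)=g(t)-\frac{\psi(t)^2}{2Q},\qquad t>0 .
\end{equation}
The data are $\iota\in\{0,1\}$ and a bounded function $g\ge0$ with bounded support. A \emph{solution} consists of a locally absolutely continuous $\varphi$ and a function $\psi\ge0$ that lies in $L^1(0,1)$ and in $L^2(t,\infty)$ for all $t>0$, such that \eqref{ric} holds almost everywhere. By a \emph{step function} we mean
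\begin{equation}\label{step}
f=f_\lambda=\sum_{j=1}^d\lambda_j\one_{(t_{j-1},t_j]},\qquad 0=t_0<\dots<t_d=T,\quad \lambda\in[0,\infty)^d .
\end{equation}
Let $\Psi(f)$ be the value $\varphi(\infty)$ for the data $\iota=0$, $g=f(T-\cdot)$. Under \eqref{SRT}, let $\vartheta$ be the value $\varphi(\infty)$ for the data $\iota=1$, $g=0$. We will show that these solutions exist and are unique, and that $\vartheta>0$. We will also show that for $\mathbf t=(t_1,\dots,t_d)$ there is a unique measure $\nu_{\mathbf t}$ on $[0,\infty)^d\setminus\{0\}$ with
\begin{equation}\label{nu}
\int(1-e^{-\langle\lambda,z\rangle})\,\nu_{\mathbf t}(dz)=\Psi(f_\lambda),\qquad\lambda\in[0,\infty)^d .
\end{equation}
Finally, put
\[
\gamma=\frac{1-2\alpha}{1-\alpha},\qquad \beta_c=\frac\gamma2,\qquad
N(s)=\min\{x\in\N:x\bmu(x)\ge s\},\qquad \Theta(s)=\frac{s^2}{N(s)} .
\]
The function $\Theta$ varies regularly with index $\gamma$, and $\Theta(n\bmu(n))\sim k_n$. Let $\mathcal T$ be the number of descendants of $0$, including $0$, and let $\tau(h)=1-\E e^{-h\mathcal T}$.

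\begin{theorem}\label{main}
Assume \eqref{tail} and \eqref{DA}.

\smallskip\noindent{\rm(A)} Let $\beta_c<\beta\le2$ and $b_n=m_ny_{k_n}$. Then $\big((S_{nt}-ntc_{k_n})/b_n\big)_{t\ge0}$ converges in distribution in $C[0,\infty)$ to a nondegenerate $\beta$-stable process $Z$, whose law is given by
\begin{equation}\label{limitA}
\E\exp\Big(i\sum_{j=1}^d s_j\big(Z(t_j)-Z(t_{j-1})\big)\Big)=\exp\Big(-\int\sigma(\langle s,z\rangle)\,\nu_{\mathbf t}(dz)\Big).
\end{equation}

\noindent{\rm(B)} Let $0<\beta\le\beta_c$ and assume \eqref{SRT}. If $\beta<\beta_c$, choose $b_n$ and define $\Lambda$ by
\begin{equation}\label{sub}
\Theta(n)\bar F(b_n)\to1,\qquad
\Lambda(f)=\beta\vartheta\int_0^\infty\Big(\int\tau(hf(t))\,dt\Big)^{\gamma}\frac{dh}{h^{1+\beta}} .
\end{equation}
If $\beta=\beta_c$, use instead
\begin{equation}\label{crit}
\int_{1/m_n}^1\Theta(n\sqrt h)\,\bar F(hb_n)\,\frac{dh}h\to1,\qquad
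\Lambda(f)=\beta\vartheta\Big(\int\sqrt{2Qf(t)}\,dt\Big)^{\gamma}.
\end{equation}
Then $(S_{nt}/b_n)_{t\ge0}$ converges to $p_+^{1/\beta}Z^+-p_-^{1/\beta}Z^-$, in finite-dimensional distributions and in Skorokhod's $M_1$ topology. Here $Z^+$ and $Z^-$ are independent nondecreasing processes, started at $0$, with $\E\exp(-\int f\,dZ^\pm)=e^{-\Lambda(f)}$ for all step functions $f$.
\end{theorem}

\begin{remark}\rm
(a) If $\E Y=0$ and $0<\E Y^2<\infty$, take $c_k=0$ and $y_k=\sqrt k$. Then $Z$ is a multiple of fractional Brownian motion (see Section \ref{sec:A}). Thus (A) contains the main theorem of \cite{IW}, without the fourth moment and without \eqref{SRT}.

(b) In all cases $b_n=n^{H+o(1)}$, where
\[
H=\max\Big\{2\alpha+\frac{1-2\alpha}\beta,\ \frac{1-2\alpha}{(1-\alpha)\beta}\Big\}.
\]
The two expressions agree at $\beta_c$. There, if $\bmu(x)\sim x^{-\alpha}$ and $\bar F(x)\sim x^{-\beta}$, we have $b_n\sim n^2(2\alpha\log n)^{1/\beta}$.

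(c) For $\beta=\beta_c$, a comparison of Laplace transforms shows that $Z^\pm$ is distributed as a constant multiple of $(W^2X_t)_{t\ge0}$. Here $W$ is a positive $\gamma$-stable variable and $X$ is an independent $\frac12$-stable subordinator.
\end{remark}

The range in which the theorem dispenses with \eqref{SRT} is exact.

\begin{proposition}\label{sharp}
For each $\alpha\in(0,\frac12)$ there is a $\mu$ satisfying \eqref{tail} with the following property. If $\beta\le\beta_c$ and $\P(Y>x)=x^{-\beta}$ for $x\ge1$, then $S_n/b_n\to0$ in probability, with $b_n$ as in Theorem \ref{main}{\rm(B)}.
\end{proposition}

We do not claim that \eqref{SRT} is the weakest hypothesis under which (B) holds.

To our knowledge no stable limit theorem was known for this urn. The closest result is that of Durieu, Samorodnitsky and Wang \cite{DSW} for Karlin's exchangeable partition with heavy-tailed randomisation. Like them, we condition on the partition and apply a law of large numbers to its blocks. The work lies in proving that law. The coalescence probabilities of two, three and four individuals used in \cite{IW} do not suffice, since we need the whole distribution of component sizes on every scale from $1$ to $m_n$.

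The results on component sizes are stated in Section \ref{sec:sizes} and proved in Sections \ref{sec:rate}--\ref{sec:small}. Their basis is a rate equation in the spirit of van den Berg and Kesten's work on coalescing random walks \cite{BK}. For $\iota=0$ its limit \eqref{ric} is a Volterra--Riccati equation of the type known from scaling limits of Hawkes processes \cite{JR}. For small components, the interval $[n]$ acts as a point mass seen from a much longer time scale, and this gives the singular case $\iota=1$. Theorem \ref{main} is proved in Sections \ref{sec:A} and \ref{sec:B}, and Proposition \ref{sharp} in Section \ref{sec:sharp}.

\section{Component sizes in the Hammond--Sheffield urn}\label{sec:sizes}
From now on \eqref{tail} is in force. We use Karamata's theorem and Potter's bounds \cite{BGT} freely. Constants $C$ may depend on $\mu$, on the law of $Y$, on fixed exponents and on the step function at hand. For a step function $f$ let
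\[
\cK_n(f)=\sum_{\sC}\Big(1-\exp\Big(-\sum_{i\in\sC}f(i/n)\Big)\Big),
\]
where $\sC$ runs over the components of $\mathcal G_\mu$. Roughly, $\cK_n(h\one_{(0,1]})$ counts the components with at least $1/h$ points in $[n]$.

\begin{proposition}\label{bounds}
Let $f$ be a step function.
\begin{enumerate}
\item[(a)] $\Var\,\cK_n(f)\le\E\cK_n(f)$.
\item[(b)] $\E\cK_n(hf)\le Cnh$ for all $h>0$, and $\E\cK_n(hf)\le C\,\Theta(n\sqrt{h\wedge1})$ for $h\ge1/m_n$.
\item[(c)] $\E\sum_\sC|\sC\cap[n]|^r\le Ck_nm_n^r$ for each $r\in(\beta_c,3]$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{asymp}
Let $f\ne0$ be a step function.
\begin{enumerate}
\item[(a)] $\E\cK_n(f/m_n)/k_n\to\Psi(f)$.
\item[(b)] Assume \eqref{SRT}. Then $\vartheta>0$, and if $h_n\to0$ and $h_nm_n\to\infty$, then
\[
\E\cK_n(h_nf)\sim\vartheta\Big(\int\sqrt{2Qf(t)}\,dt\Big)^\gamma\,\Theta(n\sqrt{h_n}).
\]
\item[(c)] Assume \eqref{SRT}. Then $\E\cK_n(f)\sim\vartheta\big(\int\tau(f(t))\,dt\big)^\gamma\,\Theta(n)$.
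\end{enumerate}
\end{proposition}

We record the renewal theory that is needed. The renewal function satisfies $\sum_{k\le n}q_k\sim c_\alpha/(\alpha\bmu(n))$, and Garsia and Lamperti \cite{GL} proved that $\liminf n\bmu(n)q_n=c_\alpha$. By Scheff\'e's argument, \eqref{tail} alone therefore gives
\begin{equation}\label{L1}
U_n(t):=n\bmu(n)\,q_{\lfloor nt\rfloor}\longrightarrow U(t):=c_\alpha t^{\alpha-1}\quad\text{in }L^1_{\rm loc}[0,\infty).
\end{equation}
Decomposing at the first meeting point of two independent renewal processes gives
\[
\rho(k):=\sum_{j\ge0}q_jq_{j+|k|}=Q\,\P(0\sim k),
\]
and $\rho(k)\to0$ because $Q<\infty$. Let $\kappa(k)$ be the probability that two independent renewal processes started at $0$ have their first positive common point at $k$. The number of their common points is geometric with mean $Q$, so
\begin{equation}\label{kappa}
\sum_{k\ge1}\kappa(k)=1-1/Q .
\end{equation}

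\section{A rate equation for coalescing renewal processes}\label{sec:rate}
In Sections \ref{sec:rate}--\ref{sec:small} we reflect $\Z$, so that \emph{the parent of $x$ is $x+R_x$}. Mark the sites independently of each other and of the forest. Let $\zeta_x$ be the indicator that $x$ is marked, let $a_x=\E\zeta_x\in[0,1]$, and assume that $a_x=0$ outside $[n]$.

A site or an edge is \emph{occupied} if it lies on the lineage of a marked site; a lineage includes its starting point. For a pair $e=(e^-,e^+)$ with $e^-<e^+$, let $X_e$ be the indicator that $e$ is an occupied edge. We say that $e$ \emph{crosses} $x$ if $e^-\le x<e^+$. Let $I_y$ be the number of occupied edges ending at $y$, and $D_x$ the number of occupied edges crossing $x$. Put
\[
u(y)=\P(y\text{ is occupied}),\qquad v(y)=\E I_y=(\mu*u)(y),\qquad
\Phi(x)=\E D_x=\sum_{y\le x}u(y)\bmu(x-y).
\]
The expected number of lineages lost at $y$ is
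\begin{equation}\label{loss}
\ell(y):=a_y+v(y)-u(y)=\E(I_y-1)^++a_y\P(I_y\ge1),
\end{equation}
and we have the balance equation
\begin{equation}\label{balance}
\Phi(y)-\Phi(y-1)=u(y)-v(y)=a_y-\ell(y).
\end{equation}
For $x\ge n$ the variable $D_x$ is nonincreasing. Its limit $D_\infty$ is the number of components that contain a mark, and $\Phi(\infty)=\E D_\infty$.

We use the van den Berg--Kesten--Reimer (BKR) inequality \cite{R}. It says that in a finite product space, the probability that two events are witnessed by disjoint sets of coordinates is at most the product of their probabilities. Our coordinates are the $\zeta_x$ and $R_x$. In each application only finitely many of them matter, and the $R_x$ may be truncated. Lineages entering $y$ through different edges are disjoint before $y$. Hence
\begin{equation}\label{fact}
P(y):=\E I_y(I_y-1)\le v(y)^2,\qquad \E I_y(I_y-1)(I_y-2)\le v(y)^3 .
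\end{equation}
Together with Bonferroni's inequalities this yields
\begin{equation}\label{bonf}
\tfrac12P(y)-\tfrac16v(y)^3\le\ell(y)\le\tfrac12P(y)+a_yv(y).
\end{equation}

The next proposition says that $\ell$ may be replaced by $u^2/(2Q)$ wherever the density is small.

\begin{proposition}\label{rate}
For $x\ge0$ let $M=\Phi(x)+\sum_{y>x}a_y$ and $\eps=\sup_{y>x}\max\{u(y),v(y)\}$. Then
\begin{gather}
\sum_{y>x}u(y)^2\le CM,\label{energy}\\
\Big|\sum_{x<y\le x'}\Big(\ell(y)-\frac{u(y)^2}{2Q}\Big)\Big|\le\eta(\eps)M\qquad(x<x'\le\infty).\label{rateeq}
\end{gather}
The constant $C$ and the function $\eta$ depend only on $\mu$, and $\eta(\eps)\to0$ as $\eps\to0$.
\end{proposition}

Its proof rests on the following lemma. Part (a) is the negative correlation familiar from coalescing random walks \cite{A}. The method is the standard one of resampling one coordinate at a time.

\begin{lemma}\label{pair}
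{\rm(a)} For distinct $e,e'$ crossing $x$ we have $\E X_eX_{e'}\le\E X_e\,\E X_{e'}$. Moreover $\Var\, D_x\le\Phi(x)$ for all $x\le\infty$.

{\rm(b)} There are numbers $\pi(w,y)\ge0$ with $P(y)=v(y)^2-\sum_{w<y}\pi(w,y)$ and
\begin{equation}\label{pi}
u(w)^2\kappa(y-w)\Big(1-\sum_{w<s<y}u(s)\Big)\le\pi(w,y)\le u(w)^2\kappa(y-w).
\end{equation}

{\rm(c)} For every $k\in\N$, the sum $\Pi(x)=\sum_{w\le x<y}\pi(w,y)$ satisfies
\[
\Pi(x)\le\Phi(x)\min\Big\{1,\ \sup_{j>k}\P(0\sim j)+(2k+1)\sup_{y>x}v(y)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\xi=(\zeta_s,R_s)_{s\ge1}$, and let $\xi'$ be an independent copy. Let $\xi^w$ agree with $\xi'$ at sites $\le w$ and with $\xi$ at sites $>w$. Denote by $\omega$ and $\omega'$ the lineages of $w$ in $\xi$ and in $\xi^w$. Until their first meeting after $w$ they are independent renewal processes.

Call $w$ \emph{pivotal} for $e$ if $e$ is occupied but ceases to be so when all lineages that visit $w$ are stopped there. In that case $w$ is occupied and its lineage uses $e$. For $w\le x$ and $e,e'$ crossing $x$, let
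\[
B_w^x(e,e')=\{w\text{ is pivotal for $e$ in $\xi$ and for $e'$ in $\xi^w$, and }\omega\cap\omega'\cap(w,x]=\emptyset\}.
\]
We claim that
\begin{equation}\label{Delta}
\Delta(e,e'):=\E X_e\,\E X_{e'}-\one_{\{e\ne e'\}}\E X_eX_{e'}=\sum_{w=1}^x\P(B^x_w(e,e')).
\end{equation}
If $e=e'$, only $w=e^-$ contributes, and it contributes $(\E X_e)^2$.

Let $e\ne e'$. The last condition in $B_w^x$ then follows from the first two. The expectation $\E[X_e(\xi)X_{e'}(\xi^w)]$ equals $\E X_eX_{e'}$ for $w=0$ and $\E X_e\E X_{e'}$ for $w=x$. Fix all variables at sites other than $w$. Then
\[
X_e(\xi)=X^0+H(\xi_w),\qquad X_{e'}(\xi^{w-1})=X^1+H'(\xi_w),\qquad X_{e'}(\xi^w)=X^1+H'(\xi'_w).
\]
Here the constants $X^0,X^1$ are the values obtained when lineages are stopped at $w$, and $H,H'$ are the indicators of pivotality. We have $H(\xi_w)H'(\xi_w)=0$, because one lineage cannot use both $e$ and $e'$. So the step from $w-1$ to $w$ increases the expectation by $\E H(\xi_w)H'(\xi'_w)=\P(B_w^x(e,e'))$. This proves \eqref{Delta}.

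It follows that
\begin{equation}\label{Deltasum}
0\le\Delta(e,e')\le\E X_e\,\E X_{e'},\qquad \sum_{e,e'\text{ crossing }x}\Delta(e,e')=\Phi(x)-\Var\, D_x\le\Phi(x).
\end{equation}
This gives (a), the case $x=\infty$ by bounded convergence.

For (b) define $\pi(w,y)=\sum_{e^+=e'^+=y}\P(B_w^{y-1}(e,e'))$. The identity for $P(y)$ follows from \eqref{Delta}. In words, $\pi(w,y)$ is the probability that $\omega$ and $\omega'$ first meet at $y$ and that, in each configuration, $w$ is pivotal for the edge by which its lineage enters $y$. The occupation of $w$ in $\xi$, its occupation in $\xi^w$, and the pair $(\omega,\omega')$ are independent. This gives the upper bound in \eqref{pi}.

For the lower bound, condition on the two paths from $w$ to $y$. Suppose that $w$ is occupied but not pivotal in $\xi$. Then a marked lineage that avoids $w$ uses the last edge of the first path. Its first vertex $s$ on the union of the two paths is an interior vertex of the first path. Let $E_s$ be the event that some marked lineage in $\xi$ reaches $s$ without visiting either path earlier. Neither $E_s$ nor the occupation of $w$ involves the variables on which we have conditioned. If both occur, they occur disjointly, so by BKR their joint probability is at most $u(w)u(s)$. They are independent of the occupation of $w$ in $\xi^w$. The same argument applies with the two configurations exchanged. Summing over $s$ proves \eqref{pi}.

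For (c), let $w\le x<y$ and consider the event defining $\pi(w,y)$. Let $e,e'$ be the edges by which $\omega,\omega'$ cross $x$. A site that is pivotal for an edge of its lineage is also pivotal for the earlier ones. So $B_w^x(e,e')$ occurs, and the lineages of $e^+$ and $e'^+$ first meet at $y$. The former event depends only on sites $\le x$ and the latter only on sites $>x$. Summing over $w$ and $y$ gives
\[
\Pi(x)\le\sum_{e,e'\text{ crossing }x}\Delta(e,e')\,\P(e^+\sim e'^+)\le\Phi(x).
\]
To finish, use the first part of \eqref{Deltasum} when $|e^+-e'^+|\le k$, and the second part otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
It suffices to treat finite $x'$. Unmarked sums run over $(x,x']$. By \eqref{balance}, $\sum\ell\le M$ and $\Phi(x')\le M$. Since $|u-v|\le a+\ell$, we have $\sum|u^2-v^2|\le4\eps M\le4M$. Lemma \ref{pair}(b) gives
\begin{equation}\label{sumP}
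\sum P=\sum v^2-\sum_{x<w\le x'}\ \sum_{y>w}\pi(w,y)-\Pi(x)+\Pi(x').
\end{equation}
By \eqref{pi}, \eqref{kappa} and Lemma \ref{pair}(c), the right-hand side is at least $Q^{-1}\sum u^2-5M$. For integers $k\ge2$ and $I\ge0$,
\[
I(I-1)\le k(I-1)^++\frac{I(I-1)(I-2)}{k-1}.
\]
Since $v\le1$, \eqref{loss} and \eqref{fact} give $\sum P\le kM+(k-1)^{-1}(\sum u^2+4M)$. Taking $k\ge2Q+1$ proves \eqref{energy}.

For $w>x$, \eqref{pi} shows that
\[
\Big|\sum_{y>w}\pi(w,y)-(1-1/Q)u(w)^2\Big|\le u(w)^2\sum_k\kappa(k)\min\{1,k\eps\}.
\]
Both $\Pi(x)$ and $\Pi(x')$ are at most $M\inf_k\{\sup_{j>k}\P(0\sim j)+(2k+1)\eps\}$. The last sum and this infimum tend to $0$ with $\eps$. Finally, $|\ell-P/2|\le\eps(v^2+a)$ by \eqref{bonf}. Inserting these bounds and \eqref{energy} into \eqref{sumP} proves \eqref{rateeq}.
\end{proof}

\section{A priori estimates: Proof of Proposition \ref{bounds}}
\begin{lemma}\label{sup}
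If $a_y\le h$ for all $y$, then $u,v\le C\sqrt h$. As $h\to0$ we have $u\le(1+o(1))\sqrt{2Qh}$, uniformly in $n$ and $a$. Moreover $\mathcal T<\infty$ almost surely.
\end{lemma}
\begin{proof}
Let $\delta>0$ and $m=(1+\delta)\sqrt{2Qh}$, and suppose that $y$ is the first site with $u(y)>m$. Then $m-h<v(y)\le m$ and $\ell(y)<h$ by \eqref{loss}. For small $h$, \eqref{bonf} and Lemma \ref{pair}(b) give
\[
2\ell(y)\ge(m-h)^2-(1-1/Q)m^2-m^3/3=2h\big((1+\delta)^2-o(1)\big),
\]
which is a contradiction. For $h$ bounded away from $0$ use $u\le1$. The bound on $v=\mu*u$ follows. Taking $a=(1-e^{-h})\one_{[n]}$ and $y=n\to\infty$ gives $\tau(h)\le C\sqrt h$, so $\mathcal T$ is finite.
\end{proof}

Put $G(x)=\sum_{y\le x}u(y)$ and $A=G(2n)$. If $a\le h$, then Lemma \ref{sup}, \eqref{energy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{near}
\max_{x\le n}\Phi(x)\le Cn\sqrt{h/m_n},\qquad A-G(n)\le C\sqrt{n\Phi(n)}\le Cn\sqrt h\,(hm_n)^{-1/4}.
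\end{equation}

\begin{lemma}\label{growth}
For arbitrary marks in $[n]$ and all integers $x\ge2n$,
\begin{equation}\label{G}
\Phi(x)\le C\bmu(x)G(x),\qquad \sqrt{G(x)}\le\sqrt A+C\sqrt{x\bmu(x)} .
\end{equation}
Consequently $\Phi(\infty)\le C\,\Theta(A+n\bmu(n))$. The constants depend only on $\mu$.
\end{lemma}
\begin{proof}
As $\Phi$ is nonincreasing on $[n,\infty)$,
\[
\Phi(x)\le\frac2x\sum_{x/2\le z\le x}\Phi(z)\le\frac2x\,G(x)\sum_{k=0}^x\bmu(k)\le C\bmu(x)G(x).
\]
By \eqref{energy}, $G(2x)-G(x)\le C\sqrt{x\Phi(x)}\le C\sqrt{x\bmu(x)G(x)}$. Hence $\sqrt{G(2x)}\le\sqrt{G(x)}+C\sqrt{x\bmu(x)}$. Since $x\bmu(x)$ varies regularly with positive index, summation over dyadic scales proves \eqref{G}. For the last claim let $s=A+n\bmu(n)$, and apply \eqref{G} at $x=\max\{2n,N(s)\}\le CN(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
For $f$ as in \eqref{step}, put $n'=\lfloor nT\rfloor$ and reflect by $i\mapsto n'+1-i$. The \emph{marks associated with $f$} are
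\[
a_y=1-\exp\big(-f((n'+1-y)/n)\big),\qquad y\in[n'].
\]
For these marks,
\begin{equation}\label{link}
\cK_n(f)=\E[D_\infty\mid\mathcal G_\mu],\qquad \E\cK_n(f)=\Phi(\infty).
\end{equation}
So (a) follows from Lemma \ref{pair}(a). The first bound in (b) is $\Phi(\infty)\le\sum_y a_y$. For $h\ge1/m_n$ and the marks associated with $hf$, Lemma \ref{sup} and \eqref{near} give $A+n'\bmu(n')\le Cn\sqrt{h\wedge1}$. Lemma \ref{growth} now gives the second bound.

For (c) let first $\beta_c<r'<r<1$. By (b), $\E\cK_n(s\one_{(0,1]}/m_n)\le Ck_n\min\{s,s^{r'}\}$ for all $s>0$. Since $z^r$ is a constant multiple of $\int_0^\infty(1-e^{-sz})s^{-r-1}ds$, the claim holds for such $r$. By H\"older's inequality it remains to treat $r=3$.

We use a tree bound, as in \cite[Section 6]{IW}. If $i\sim j\sim k$, choose a pair whose lineages meet first, say $i$ and $j$, meeting at $w$. Let $y$ be the first meeting point of the lineages of $w$ and $k$. The four path segments involve disjoint sets of the variables $R_s$. So this configuration has probability at most $q_{w-i}q_{w-j}q_{y-w}q_{y-k}$, and
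\[
\E\sum_\sC|\sC\cap[n]|^3\le3\sum_w(q*\one_{[n]})(w)^2\sum_{k\in[n]}\rho(w-k).
\]
The inner sum is at most
\[
\frac1n\sum_{s\in[n]}\sum_{k\in[2n]}\rho(w+s-k)\le\frac1n\|q*\one_{[n]}\|_2\,\|q*\one_{[2n]}\|_2 .
\]
By \eqref{var} the third moment is at most $Cnm_n^2\le Ck_nm_n^3$.
\end{proof}

\section{The limit equation}
\begin{lemma}\label{unique}
For given data, \eqref{ric} has at most one solution.
\end{lemma}
\begin{proof}
Let $w=\psi_1-\psi_2$ be the difference of two solutions, extended by $0$ to $\R$. Put $\mathsf k(t)=t^{-\alpha}\one_{\{t>0\}}$. Then $(\mathsf k*w)'=-(\psi_1+\psi_2)w/(2Q)$ on $(0,\infty)$, and the right-hand side is locally integrable there.

We first derive a Kato inequality. For smooth $z$ vanishing on a left half-line,
\[
(\mathsf k*z)'(t)=\alpha\int_0^\infty\big(z(t)-z(t-s)\big)s^{-\alpha-1}\,ds .
\]
The function $j(x)=\sqrt{x^2+\delta^2}-\delta$ is convex, so $(\mathsf k*j(z))'\le j'(z)\,(\mathsf k*z)'$. Apply this to mollifications of $w$, remove the mollifier, and then let $\delta\to0$. For $\chi=\mathsf k*|w|\ge0$ we obtain
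\[
\chi'\le-\frac{(\psi_1+\psi_2)|w|}{2Q}\le-\frac{w^2}{2Q}
\]
in the sense of distributions on $(0,\infty)$. Thus $\chi$ has a nonincreasing version, and $\int_t^\infty w^2\le2Q\chi(t)$.

Let $V(t)=\int_0^t|w|$. Then $\chi(t)\le t^{-1}\int_0^t\chi\le Ct^{-\alpha}V(t)$. By the Cauchy--Schwarz inequality, $V(2t)-V(t)\le C\sqrt{t^{1-\alpha}V(t)}$, and so $\sqrt{V(2t)}\le\sqrt{V(t)}+Ct^{(1-\alpha)/2}$. As $V(0+)=0$, dyadic summation gives $V(t)\le Ct^{1-\alpha}$. Hence $\chi(t)\le Ct^{1-2\alpha}\to0$ as $t\to0$. Being nonnegative and nonincreasing, $\chi$ vanishes. Therefore $w=0$.
\end{proof}

Call a sequence of functions on $(0,\infty)$ \emph{tame} if for every $\delta>0$ there is a $K$ with the following property: all but finitely many terms are within $L^2$-distance $\delta$ of a function that is bounded by $K$ and supported in $[0,K]$. Sequences that converge in $L^2$ are tame. Tameness is preserved by sums, by domination, and by averaging translates with respect to a tight family of laws on $[0,\infty)$. A tame sequence that converges locally in measure converges in $L^2$.

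\begin{lemma}\label{limit}
Consider a sequence of markings together with integers $N\to\infty$, and put
\[
\psi_N(t)=\frac{u(\lfloor Nt\rfloor)}{\bmu(N)},\qquad \varphi_N(t)=\frac{\Phi(\lfloor Nt\rfloor)}{N\bmu(N)^2}.
\]
Suppose that
\begin{enumerate}
\item[(i)] $(N\bmu(N)^2)^{-1}\sum_{y>Nt}a_y\to\int_t^\infty g$ for all $t>0$;
\item[(ii)] for all $t>0$, the sequence $\varphi_N(t)$ is bounded, $\psi_N\one_{(t,\infty)}$ is tame, and $u$ and $v$ tend to $0$ uniformly on $(Nt,\infty)$;
\item[(iii)] $\lim_{t\to0}\limsup_N|\int_0^t\psi_N-\iota|=0$.
\end{enumerate}
Then \eqref{ric} has a solution, and $\Phi(\infty)/(N\bmu(N)^2)\to\varphi(\infty)$.
\end{lemma}
\begin{proof}
Fix $t>0$ and let $x=\lfloor Nt\rfloor$. The function $v_x(i)=\one_{\{i>x\}}\sum_{w\le x}u(w)\mu(i-w)$ has total mass $\Phi(x)$. Solving the renewal equation \eqref{loss} on $(x,\infty)$ gives
\begin{equation}\label{restart}
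u\one_{(x,\infty)}=q*\big(v_x+(a-\ell)\one_{(x,\infty)}\big).
\end{equation}
By (i), (ii) and \eqref{balance}, the bracket has $\ell^1$-norm $O(N\bmu(N)^2)$. So on $(2t,\infty)$ we have $\psi_N=U_N*\varsigma_N$ for large $N$, where the $\varsigma_N$ are signed measures on $[0,\infty)$ of bounded total variation. By \eqref{L1} and the Kolmogorov--Riesz criterion, $(\psi_N)$ is relatively compact in $L^1_{\rm loc}(0,\infty)$. By tameness, every subsequence has a further subsequence along which $\psi_N\to\psi\ge0$ in $L^2(t,\infty)$ for all $t>0$.

By (iii), $\psi\in L^1(0,1)$, and the measures $(N\bmu(N))^{-1}\sum_yu(y)\delta_{y/N}$ converge vaguely on $[0,\infty)$ to $\iota\delta_0+\psi(t)\,dt$. The function $\varphi_N$ is the convolution of this measure with $\bmu(N\cdot)/\bmu(N)$, which tends to $t^{-\alpha}$ in $L^1_{\rm loc}[0,\infty)$. So $\varphi_N$ converges, as a distribution, to the right-hand side of the first equation in \eqref{ric}.

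On the other hand, \eqref{balance} and \eqref{rateeq} give
\[
\varphi_N(t)-\varphi_N(\infty)\to\int_t^\infty\Big(\frac{\psi^2}{2Q}-g\Big),
\]
boundedly on compact subsets of $(0,\infty)$. Hence $\varphi_N(\infty)$ converges along the subsequence, and its limit is $\varphi(\infty)$ for a solution $(\varphi,\psi)$ of \eqref{ric}. Lemma \ref{unique} gives convergence of the whole sequence.
\end{proof}

\section{Large components: Proof of Proposition \ref{asymp}(a)}
Take the marks associated with $f/m_n$. We apply Lemma \ref{limit} with $N=n$, $\iota=0$ and $g=f(T-\cdot)$. Condition (i) is clear. Lemma \ref{sup} gives $u,v\le C\bmu(n)$, and $\Phi\le\sum_y a_y\le Cn\bmu(n)^2$. This verifies (iii), and all of (ii) except tameness.

Since $u\le q*a$, we have $\psi_n\le C\tilde\psi_n$, where $\tilde\psi_n(t)=\bmu(n)(q*\one_{[n']})(\lfloor nt\rfloor)$. By \eqref{L1}, $\tilde\psi_n\to U*\one_{[0,T]}$ in $L^1_{\rm loc}$. Moreover,
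\[
\|U*\one_{[0,T]}\|_2^2=c_\alpha^2B(\alpha,1-2\alpha)\int_0^T\!\!\int_0^T|s-t|^{2\alpha-1}\,ds\,dt
=\frac{\Gamma(1-2\alpha)\,T^{2\alpha+1}}{\alpha(2\alpha+1)\Gamma(\alpha)\Gamma(1-\alpha)^3}.
\]
By \eqref{var} this is the limit of $\|\tilde\psi_n\|_2^2$. So $\tilde\psi_n$ converges in $L^2(0,\infty)$, and $(\psi_n)$ is tame. The claim follows from Lemma \ref{limit} and \eqref{link}.\qed

\section{Smaller components: Proof of Proposition \ref{asymp}(b) and (c)}\label{sec:small}
In this section we assume \eqref{SRT}. Caravenna and Doney \cite[Theorem 1.4]{CD} proved that \eqref{SRT} is equivalent to
\[
\lim_{\delta\to0}\limsup_{i\to\infty}\ i\bmu(i)\sum_{1\le z\le\delta i}\frac{\mu(i-z)}{z\bmu(z)^2}=0 .
\]
By \cite[Proposition 2.1]{IW}, under \eqref{SRT} the sequence $z\bmu(z)^2\rho(z)$ converges. Using the last display at $i+1$ to include the term $z=0$, we obtain
\begin{equation}\label{CD}
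\lim_{\delta\to0}\limsup_{x\to\infty}\ x\bmu(x)J_\delta(x)=0,\qquad\text{where}\quad J_\delta(x)=\sup_{i>x}\sum_{0\le z\le\delta i}\mu(i-z)\rho(z).
\end{equation}
Fix $\alpha'\in(\alpha,\frac12)$.

\begin{lemma}\label{long}
Let $q^{(x)}=q*(\mu\one_{(x,\infty)})$. As $x\to\infty$, we have $x\bmu(x)\|q^{(x)}\|_\infty\to0$, and the functions $s\mapsto xq^{(x)}(\lfloor xs\rfloor)$ are tame. In particular $\|q^{(x)}\|_2^2\le C/x$.
\end{lemma}
\begin{proof}
Write $q^{(x)}=q'+q''$, where $q'$ and $q''$ are the contributions of $q\one_{[0,\delta x]}$ and $q\one_{(\delta x,\infty)}$. Since $q_z\le\rho(z)$, we have $\|q'\|_\infty\le J_\delta(x)$. Also
\[
x\|q'\|_2^2\le x\sum_{i,j>x,\ |i-j|\le\delta x}\mu(i)\mu(j)\rho(i-j)\le2x\bmu(x)J_\delta(x).
\]
The left-hand side is the squared $L^2$-norm of $xq'(\lfloor x\cdot\rfloor)$.

The function $xq''(\lfloor x\cdot\rfloor)$ is at most the average of the translates of $U_x\one_{(\delta,\infty)}$ with respect to the law of $R/x$ given $R>x$. These laws are tight, and \eqref{SRT} gives $U_x(s)\le C_\delta(1+s)^{\alpha'-1}$ for $s>\delta$. So this part is tame, and $\|q''\|_\infty\le C_\delta/x$. Now let $\delta\to0$ and use \eqref{CD}.
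\end{proof}

The next result shows that for dense markings, the expected number of marked components depends asymptotically on the marks only through $A$.

\begin{proposition}\label{point}
Consider markings in $[n]$, $n\to\infty$, such that $A/(n\bmu(n))\to\infty$. Then $\Phi(\infty)\sim\vartheta\,\Theta(A)$, and $\vartheta>0$.
\end{proposition}
\begin{proof}
Let $N=N(A)$. Then $N\bmu(N)\sim A$, $N\bmu(N)^2\sim\Theta(A)$ and $n/N\to0$. We apply Lemma \ref{limit} with $\iota=1$ and $g=0$. Condition (i) is trivial. Condition (iii) and the boundedness of $\varphi_N(t)$ follow from \eqref{G}.

Fix $t>0$ and let $x=\lfloor Nt\rfloor$. For large $n$ there are no marks beyond $x$, and \eqref{restart} gives $u\le v\le q*v_x$ on $(x,\infty)$. Splitting $v_x$ at $2x$, we find for $y>4x$ that
\[
v(y)\le\Phi(x)\sup_{k\ge y/2}q_k+\sum_{w\le x}u(w)\,q^{(x)}(y-w).
\]
Here $\Phi(x)=O(N\bmu(N)^2)$ and $G(x)=O(x\bmu(x))$. By \eqref{SRT} and Lemma \ref{long}, both terms tend to $0$ uniformly in $y$. Now put $y=\lfloor Ns\rfloor$ with $s>5t$, and divide by $\bmu(N)$. The first term is at most $C_ts^{\alpha'-1}$. The second is a bounded multiple of an average of translates, by at most $t$, of $s\mapsto xq^{(x)}(\lfloor Ns\rfloor)$. Both are tame on $(5t,\infty)$. As $t$ is arbitrary, (ii) holds, and $\Phi(\infty)/\Theta(A)\to\vartheta$.

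To see that $\vartheta>0$, fix $K\in\N$. Consider the occupied edges $e$ with $e^-\le2n$ and $e^+-e^->KN$. Their expected number is $A\bmu(KN)\sim K^{-\alpha}\Theta(A)$. They all cross $2n$, and whether $e^+\sim e'^+$ depends only on sites beyond $2n$. By Lemma \ref{pair}(a), the expected number of pairs of them lying in the same component is therefore at most
\[
Q^{-1}\big\|(u\one_{[2n]})*q^{(KN)}\big\|_2^2\le A^2\|q^{(KN)}\|_2^2\le C\,\Theta(A)/K .
\]
The number of components met by these edges is at least the number of edges minus the number of such pairs. Hence $\vartheta\ge K^{-\alpha}-C/K$, which is positive for large $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asymp}(b) and (c)]
For (c), take the marks associated with $f$. A site is occupied exactly when one of its descendants is marked. The set of descendants is finite by Lemma \ref{sup}. So $u(\lfloor nt\rfloor)\to\tau(f(T-t))$ for almost every $t\in(0,T)$. By bounded convergence and \eqref{near}, $A/n\to\int\tau(f(t))\,dt>0$. Now use Proposition \ref{point}, \eqref{link} and the regular variation of $\Theta$.

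For (b), write $h=h_n$ and take the marks associated with $hf$. In the same way it suffices to show that
\begin{equation}\label{Ames}
A\sim n\sqrt h\int\sqrt{2Qf(t)}\,dt .
\end{equation}
Let $B_j\subset[n']$ be the reflected image of $(nt_{j-1},nt_j]\cap\Z$. By \eqref{near}, $\Phi=o(nh)$ on $[0,n']$ and $A-G(n')=o(n\sqrt h)$. Hence \eqref{balance}, \eqref{rateeq} and Lemma \ref{sup} give
\begin{equation}\label{block}
\sum_{y\in B_j}u(y)^2=2Qh\lambda_j|B_j|+o(nh).
\end{equation}
The Cauchy--Schwarz inequality yields the upper bound in \eqref{Ames}.

For the lower bound let $\lambda_j>0$, and erase all marks outside $B_j$. This decreases $u$, and \eqref{block} holds for the new marks too. Now $u\le(1+o(1))\sqrt{2Qh\lambda_j}$ by Lemma \ref{sup}. Therefore $\sum_{B_j}u\ge\sum_{B_j}u^2/\sup u\ge(1-o(1))|B_j|\sqrt{2Qh\lambda_j}$.
\end{proof}

\section{Continuous stable limits: Proof of Theorem \ref{main}(A)}\label{sec:A}
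We return to the original orientation of $\Z$. Fix $r$ with $\beta_c<r<\min\{\beta,1\}$. For $\mathbf t$ as in \eqref{step}, put
\[
V_\sC=m_n^{-1}\big(|\sC\cap(nt_{j-1},nt_j]|\big)_{j\le d},\qquad \nu_n=k_n^{-1}\sum_{\sC:V_\sC\ne0}\delta_{V_\sC}.
\]
We write $|z|$ for the $\ell^1$-norm on $\R^d$.

\begin{lemma}\label{lln}
There is a unique measure $\nu_{\mathbf t}$ satisfying \eqref{nu}. Suppose that $H_n\to H$ locally uniformly, that $H$ is continuous, and that $|H_n(z)|\le C(|z|^r+|z|^2)$. Then $\int H_n\,d\nu_n\to\int H\,d\nu_{\mathbf t}$ in probability, and the expectations converge as well.
\end{lemma}
\begin{proof}
By Propositions \ref{bounds}(a) and \ref{asymp}(a),
\[
L_n(\lambda):=\int(1-e^{-\langle\lambda,z\rangle})\,\nu_n(dz)=\cK_n(f_\lambda/m_n)/k_n\to\Psi(f_\lambda)\quad\text{in }L^2.
\]
Proposition \ref{bounds}(c), used with the exponent $3$ and with an exponent in $(\beta_c,r)$, gives
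\begin{equation}\label{UI}
\lim_{K\to\infty}\sup_n\E\int_{|z|\notin[1/K,K]}(|z|^r+|z|^2)\,\nu_n(dz)=0 .
\end{equation}
The finite measure $(1-e^{-|z|})\nu_n(dz)$ has Laplace transform $L_n(\lambda+(1,\dots,1))-L_n(\lambda)$. By \eqref{UI}, its mean measures are tight on $[0,\infty)^d\setminus\{0\}$. By the continuity theorem they converge weakly there, to a limit that we write as $(1-e^{-|z|})\nu_{\mathbf t}(dz)$. Passing to subsequences along which $L_n$ converges almost surely at all rational points shows that the random measures converge in probability to the same limit. Together with \eqref{UI} this proves the convergence statement, and \eqref{nu} is a special case of it. Uniqueness follows from the uniqueness of Laplace transforms.
\end{proof}

In particular $\int z_j\,\nu_{\mathbf t}(dz)=t_j-t_{j-1}$, so $\nu_{\mathbf t}\ne0$.

\subsection{Finite-dimensional distributions}
Let $W_n=(Y-c_{k_n})/y_{k_n}$. We use the following standard consequences of \eqref{DA}; see \cite[Chapter XVII]{F}. First, $\sigma_n(s):=k_n(1-\E e^{isW_n})\to\sigma(s)$ locally uniformly. Second, for each $K\ge1$ the three sequences
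\begin{equation}\label{trunc}
k_n\E[W_n^2;|W_n|\le K],\qquad k_n\E[W_n;|W_n|\le K],\qquad k_n\E[|W_n|^r;|W_n|>K]
\end{equation}
are bounded, and the upper limit of the third tends to $0$ as $K\to\infty$. Taking $K=1$ gives $|\sigma_n(s)|\le C(|s|^r+s^2)$.

Interpolation does not affect finite-dimensional limits, so we may round the times $nt_j$ down. Given $\mathcal G_\mu$, the characteristic function of the rescaled increments at $s\in\R^d$ is then
\[
\prod_\sC(1-\eps_\sC),\qquad \eps_\sC=\sigma_n(\langle s,V_\sC\rangle)/k_n .
\]
By Lemma \ref{lln}, $\sum_\sC\eps_\sC\to\int\sigma(\langle s,z\rangle)\,\nu_{\mathbf t}(dz)$ in probability, and $\sum_\sC|\eps_\sC|$ is bounded in probability. By Proposition \ref{bounds}(c), $k_n^{-1/3}\max_\sC|V_\sC|$ is bounded in probability, so $\max_\sC|\eps_\sC|\to0$ in probability. The product therefore converges in probability to the right-hand side of \eqref{limitA}, which is continuous in $s$. Bounded convergence gives convergence of the finite-dimensional distributions.

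For each $a>0$, the function $a\sigma(s)-\sigma(a^{1/\beta}s)$ is linear and purely imaginary. The same is then true for the exponent in \eqref{limitA}, so $Z$ is $\beta$-stable. It is nondegenerate because $\operatorname{Re}\sigma(s)>0$ for $s\ne0$ and $\nu_{\mathbf t}\neq0$.

If $\sigma(s)$ is a multiple of $s^2$, then $Z$ is a centred Gaussian process with stationary increments. By Lemma \ref{lln} with $H(z)=z^2$ and by \eqref{var}, its variance is proportional to $t^{2\alpha+1}$. So it is a multiple of fractional Brownian motion.

\subsection{Tightness}
Fix $T$ and $K$, and decompose the normalised colour as
\[
W_n=\big(W_n\one_{\{|W_n|\le K\}}-\E[W_n;|W_n|\le K]\big)+\E[W_n;|W_n|\le K]+W_n\one_{\{|W_n|>K\}} .
\]
The rescaled process splits accordingly into three parts.

By \eqref{trunc} and \eqref{var}, an increment of the first part over $j\le nT+1$ steps has second moment at most
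\[
C_K\,\frac{jm_j}{k_nm_n^2}\le C_{K,T}\,(j/n)^{1+\alpha}.
\]
After linear interpolation, the increment over $[s,t]\subset[0,T]$ has second moment at most $C_{K,T}|t-s|^{1+\alpha}$. Kolmogorov's criterion gives tightness in $C[0,T]$.

The second part is linear, and its slope is bounded by \eqref{trunc}. Since $r<1$, the $r$th moment of the supremum norm of the third part on $[0,T]$ is at most
\[
\E[|W_n|^r;|W_n|>K]\ m_n^{-r}\,\E\sum_\sC\big|\sC\cap[1,nT+1]\big|^r\le Ck_n\E[|W_n|^r;|W_n|>K].
\]
Its upper limit tends to $0$ as $K\to\infty$. So the whole sequence is tight, and (A) is proved.\qed

\section{Very heavy tails: Proof of Theorem \ref{main}(B)}\label{sec:B}
We first note that $b_n\ge n^{3/2}$ for large $n$. In \eqref{sub} this holds because $b_n$ varies regularly with index $\gamma/\beta>2$. The integral in \eqref{crit} is continuous and nonincreasing as a function of $b_n$, and vanishes at infinity. At $b_n=n^{3/2}$, the range $h\in[\frac12,1]$ alone contributes $n^{\beta/2+o(1)}$. So a sequence $b_n$ satisfying \eqref{crit} exists, and every such sequence obeys the bound.

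Let $Y^\pm$ be the positive and negative parts of $Y$, and define the random variables
\[
\cK_n^\pm(f)=\int\cK_n(hf)\,\P(Y^\pm/b_n\in dh).
\]

\begin{lemma}\label{mix}
For every step function $f\ne0$ we have $0<\Lambda(f)<\infty$, and $\cK^\pm_n(f)\to p_\pm\Lambda(f)$ in $L^1$.
\end{lemma}
\begin{proof}
By Proposition \ref{bounds}(a),
\begin{equation}\label{fluct}
\E|\cK_n(hf)-\E\cK_n(hf)|\le\sqrt{\E\cK_n(hf)}.
\end{equation}
So $\cK_n(hf)$ may be replaced by its mean on any range of $h$ where the mean tends to infinity uniformly and has a bounded integral.

\emph{The case $\beta<\beta_c$.} Choose $\beta'\in(\beta,\beta_c)$. Proposition \ref{bounds}(b) gives
\begin{equation}\label{dom}
\E\cK_n(hf)\le C\,\Theta(n)\min\{1,h^{\beta'}\},\qquad h>0.
\end{equation}
For $h\ge1/m_n$ this is Potter's bound. For $h<1/m_n$ it follows from $nh\le C\,hm_n\,\Theta(n/\sqrt{m_n})$ and the bound at $h=1/m_n$. By \eqref{dom} and Proposition \ref{asymp}(c), $\Lambda(f)$ is finite.

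By Karamata's theorem, the range $h\le\delta$ contributes at most $C\delta^{\beta'-\beta}$ to $\limsup\E\cK_n^\pm(f)$. On $(\delta,\infty)$ the measures $\Theta(n)\P(Y^\pm/b_n\in dh)$ converge weakly to $p_\pm\beta h^{-\beta-1}dh$. The functions $h\mapsto\E\cK_n(hf)/\Theta(n)$ are monotone and uniformly bounded. By Proposition \ref{asymp}(c) they converge to the continuous function $\vartheta(\int\tau(hf(t))\,dt)^\gamma$, hence locally uniformly. Use \eqref{fluct} on $(\delta,\infty)$, and let $n\to\infty$ and then $\delta\to0$.

\emph{The case $\beta=\beta_c$.} Let $g_n(h)=\Theta(n\sqrt h)\bar F(hb_n)$. Both arguments tend to infinity uniformly in $h\ge1/m_n$, and $\gamma/2=\beta$. So $g_n(sh)/g_n(h)\to1$, uniformly for $h\in[1/m_n,1]$ and for $s$ in compact subsets of $(0,\infty)$. Since $\int_{1/m_n}^1g_n(h)\,dh/h\to1$ and $m_n\to\infty$, it follows that for every $K>1$
\begin{equation}\label{gn}
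\sup_{1/m_n\le h\le1}g_n(h)\to0,\qquad \int_{K/m_n}^{1/K}g_n(h)\,\frac{dh}h\to1 .
\end{equation}
By Proposition \ref{bounds}(b) and Karamata's theorem, the range $h\le K/m_n$ contributes at most $C_Kg_n(1/m_n)$ to $\E\cK_n^\pm(f)$. The range $h>1/K$ contributes at most $C_Kg_n(1)$. Both tend to $0$.

Cut the remaining range into intervals $(h,sh]$ with fixed $s>1$; an incomplete last interval is negligible by \eqref{gn}. Uniformly over these intervals,
\[
\P\big(Y^\pm/b_n\in(h,sh]\big)=\big(p_\pm(1-s^{-\beta})+o(1)\big)\bar F(hb_n).
\]
Letting $n\to\infty$ and then $s\downarrow1$, we get from \eqref{gn} that
\[
\int_{(K/m_n,1/K]}\Theta(n\sqrt h)\,\P(Y^\pm/b_n\in dh)\to p_\pm\beta .
\]
Proposition \ref{asymp}(b) holds for every admissible sequence $h_n$. Hence
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{K/m_n\le h\le1/K}\Big|\frac{\E\cK_n(hf)}{\Theta(n\sqrt h)}-\frac{\Lambda(f)}\beta\Big|=0 .
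\]
The last two displays and \eqref{fluct} prove the claim.
\end{proof}

Let $S^\pm$ be the walks with steps $Y_i^\pm$, and let $f_+,f_-$ be step functions. Since $Y^+Y^-=0$,
\[
\E\Big[\exp\Big(-\frac1{b_n}\sum_i\big(f_+(i/n)Y_i^++f_-(i/n)Y_i^-\big)\Big)\,\Big|\,\mathcal G_\mu\Big]=\prod_\sC(1-\eps_\sC),
\]
where $\eps_\sC\ge0$ and $\sum_\sC\eps_\sC=\cK_n^+(f_+)+\cK_n^-(f_-)$. Also $\max_\sC\eps_\sC\le\E\min\{1,Cn|Y|/b_n\}\to0$. By Lemma \ref{mix}, the product tends in probability to $\exp(-p_+\Lambda(f_+)-p_-\Lambda(f_-))$.

We have $\Lambda(af)=a^\beta\Lambda(f)$, and $\Lambda(\one_{(s,t]})$ is a constant multiple of $(t-s)^\gamma$. By the continuity theorem, applied first with $|Y|$ in place of $Y$, the functional $e^{-\Lambda}$ defines a nondecreasing, stochastically continuous process. We take its c\`adl\`ag version. Moreover, $(S^+_{n\cdot},S^-_{n\cdot})/b_n$ converges in finite-dimensional distributions to $(p_+^{1/\beta}Z^+,p_-^{1/\beta}Z^-)$.

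For monotone processes this implies convergence in the $M_1$ topology. Being independent and stochastically continuous, $Z^+$ and $Z^-$ almost surely have no common jump time, and subtraction is $M_1$-continuous at such pairs. Both facts about $M_1$ are in \cite[Chapter 12]{W}. Since $S=S^+-S^-$, (B) follows.\qed

\section{A lacunary increment distribution: Proof of Proposition \ref{sharp}}\label{sec:sharp}
Let $r_k=\lceil e^{\sqrt k}\rceil$ for $k\ge0$. Let $R_*$ be $\N$-valued with $\P(R_*\ge n)=n^{-\alpha}$, and let $R$ be the smallest $r_k$ with $r_k\ge R_*$. Then $\mu(1)>0$, and $\bmu(x)\sim x^{-\alpha}$ because $r_{k+1}/r_k\to1$. Hence $\Theta(s)\sim s^\gamma$. We have $b_n^\beta\sim n^\gamma$ if $\beta<\beta_c$, and $b_n^\beta\sim2\alpha n^\gamma\log n$ if $\beta=\beta_c$.

Put $E_n(h)=\E\cK_n(h\one_{(0,1]})$. We claim that
\begin{equation}\label{lac}
E_n(h)\le C(n\sqrt h)^\gamma\min\big\{1,(hm_n)^{-\gamma/4}\log^2n\big\},\qquad1/m_n\le h\le1 .
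\end{equation}
The first bound is Proposition \ref{bounds}(b). For the second, use the reflected setting of Section \ref{sec:rate}. Every marked component contains one of the $D_n$ occupied edges that cross $n$. The expected number of these edges with length greater than $n^{1/\alpha}$ is $O(1)$. The others have one of $O(\log^2n)$ lengths $r_k$, and those of length $r_k$ end in $r_k+[n]$.

Condition on the variables at sites $\le n$, and regard the endpoints in one such interval as deterministic marks. There are at most $D_n$ of them, and their lineages are independent of the conditioning. By \eqref{energy} with $x=0$, the quantity $A$ for this translated marking is at most $C\sqrt{nD_n}$. Lemma \ref{growth} and Jensen's inequality therefore give
\[
E_n(h)\le C\log^2n\,\big(\sqrt{n\Phi(n)}+n^{1-\alpha}\big)^\gamma .
\]
With \eqref{near} this proves \eqref{lac}.

Since $1-e^{-x}$ is subadditive,
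\[
\E\big[1-e^{-S_n/b_n}\big]\le\E\big[E_n(Y/b_n)\big]\le\beta b_n^{-\beta}\int_0^\infty E_n(h)\,h^{-\beta-1}\,dh .
\]
We split the integral into three ranges. As $E_n(h)\le nh$, the range $h<1/m_n$ contributes $O(nm_n^{\beta-1})=O(n^{\gamma-2\alpha(\beta_c-\beta)})$. For $h>1$ we have $E_n(h)\le E_n(1)/(1-e^{-1})$, so by \eqref{lac} this range contributes $o(n^\gamma)$. By \eqref{lac} and dominated convergence, the middle range contributes $o(n^\gamma)$ if $\beta<\beta_c$. If $\beta=\beta_c$, it contributes $O(n^\gamma\log\log n)$. In both cases the integral is $o(b_n^\beta)$, and so $S_n/b_n\to0$ in probability.\qed

\end{document}
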